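\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\lam}{\lambda_{p,\gamma}}
\newcommand{\Lp}{\Delta_{p,\gamma}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The Brunn-Minkowski inequality for the Gaussian $p$-Laplacian]
{A short proof of the Brunn-Minkowski inequality for the first eigenvalue of the Gaussian $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Brunn-Minkowski inequality; Log-concavity; Gauss space; Maximum principle; Hopf's lemma}

\begin{abstract}
We give a short proof of two theorems of Colesanti, Qin and Salani on the $p$-Laplacian in Gauss space: the Brunn-Minkowski inequality for the first Dirichlet eigenvalue, and the log-concavity of the first eigenfunction of a convex domain. Both follow from the second derivative test at a single maximum point, which Hopf's lemma keeps away from the critical set. The argument is the same for all $p>1$, and it gives the inequality for arbitrary open sets.
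\end{abstract}

\maketitle

\section{Introduction}

Many functionals of the calculus of variations obey an analogue of the Brunn-Minkowski inequality for volume. For the first Dirichlet eigenvalue of the Laplacian this was discovered by Brascamp and Lieb \cite{BL}, together with the log-concavity of the first eigenfunction of a convex domain. Corresponding results are known for the $p$-Laplacian \cite{CCS,Sak}, for fully nonlinear homogeneous operators \cite{CF}, and for the Ornstein-Uhlenbeck operator \cite{CFLS}. The case of the $p$-Laplacian in Gauss space was settled by Colesanti, Qin and Salani \cite{CQS}. The purpose of this note is to prove their two main theorems by a much shorter route.

Let $p>1$, and let $\gamma$ be the standard Gaussian measure on $\R^n$. For a nonempty open set $\Omega\subseteq\R^n$, put
\begin{equation}\label{lambda}
\lam(\Omega)=\inf\left\{\frac{\int_\Omega|\nabla\varphi|^p\,d\gamma}{\int_\Omega|\varphi|^p\,d\gamma}\colon\ \varphi\in C_0^\infty(\Omega),\ \varphi\not\equiv0\right\}.
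\end{equation}
When $\Omega$ is a bounded domain, the infimum is attained in $W^{1,p}_0(\Omega)$. The minimizers, called \emph{first eigenfunctions}, are the nontrivial weak solutions of
\begin{equation}\label{PDE}
-\Lp u=\lam(\Omega)\,|u|^{p-2}u\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega,
\end{equation}
where
\[
-\Lp u=-\operatorname{div}(|\nabla u|^{p-2}\nabla u)+|\nabla u|^{p-2}(x,\nabla u).
\]

The first result is the Brunn-Minkowski inequality.

\begin{theorem}\label{T1}
Let $p>1$ and $t\in[0,1]$. For any nonempty open sets $\Omega_0,\Omega_1\subseteq\R^n$, the set $\Omega_t=(1-t)\Omega_0+t\Omega_1$ satisfies
\[
\lam(\Omega_t)\le(1-t)\lam(\Omega_0)+t\lam(\Omega_1).
\]
\end{theorem}

\begin{remark}
In \cite[Theorem 1.1]{CQS} the sets $\Omega_0$, $\Omega_1$ and $\Omega_t$ are bounded Lipschitz domains, and the weakening of these hypotheses is left open in \cite[Remark 1.2]{CQS}. Theorem \ref{T1} shows that they can all be dropped.
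\end{remark}

The second result is \cite[Theorem 1.5]{CQS}.

\begin{theorem}\label{T2}
Let $p>1$. If $u$ is a positive first eigenfunction of a bounded convex domain $\Omega\subset\R^n$, then $\ln u$ is concave in $\Omega$.
\end{theorem}

The proof in \cite{CQS} shows that the sup-convolution $v$ of two eigenfunctions is a viscosity subsolution, and then inserts $v$ in the Rayleigh quotient. Most of the work lies in passing from viscosity to weak subsolutions. That step involves the theorem on sums, semiconvex approximation, Aleksandrov's theorem and a Caccioppoli estimate, with separate arguments for $p<2$ and $p>2$. For Schr\"odinger operators, Bryan, Clutterbuck and Rankin \cite{BCR} recently gave a simple proof based on the same test function. It relies on the semiconvexity of $v$, which comes from the $C^2$ regularity of the eigenfunctions and so is not available in general for $p\ne2$. A different approach, due to Sakaguchi \cite{Sak}, is to regularize the operator, study the solution near the boundary of a smooth convex domain, and pass to the limit. It is followed in \cite{Qin}, in the Gaussian setting for $C^2$ convex domains, and in \cite{CH}, for convex potentials.

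Here we neither differentiate $v$ nor regularize the operator. We compare $v$ with a positive solution $U$ of an equation $-\Lp U=g>0$, at a maximum point of
\[
\frac{v(y)}{U(z)}\qquad\text{under the constraint}\quad|z-y|\le\delta .
\]
For $\delta=0$ the maximum could fall at a critical point of $U$, where the equation has no pointwise meaning. For $\delta>0$ this cannot happen: $z$ minimizes $U$ over a closed ball, so $\nabla U(z)\neq0$ by Hopf's lemma. All the solutions involved are then $C^2$ at the relevant points, and calculus does the rest. The error that the displacement $z-y$ produces in the drift term has the favourable sign. From outside we need only the classical existence and regularity facts listed in Proposition \ref{reg}.

Several of the ingredients are borrowed. Maximum principles involving several points go back to Korevaar \cite{Kor} and Kennington \cite{Ken}, and our computation at non-critical points is essentially that of \cite[Section 4]{CQS}. Small translations and Hopf's lemma were used to obtain nonvanishing gradients by Barles and Busca \cite{BB}, and extrema over small balls were used by Armstrong and Smart \cite{AS}, in both cases to prove comparison principles. The last step in the proof of Theorem \ref{T2}, which identifies $v$ through the simplicity of the eigenvalue, is as in \cite{CQS,BCR}.

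Section \ref{Se2} fixes the notation and recalls the classical facts. Section \ref{Se3} contains the maximum principle, and in Section \ref{Se4} we deduce the two theorems from it.

\section{Preliminaries}\label{Se2}

\subsection{Basic notation}
We write $(\cdot,\cdot)$ for the scalar product and $B_r(y)$ for the open ball with centre $y$ and radius $r$. A domain is a nonempty connected open set. On bounded sets the density of $\gamma$ lies between two positive constants, so weighted and unweighted Sobolev spaces coincide. Functions in $W^{1,p}_0(\Omega)$ are extended by zero to $\R^n$.

Suppose that $u$ is positive and $C^2$ near $x$, with $\nabla u(x)\ne0$. Let $W=\ln u$ and $\theta=\nabla W(x)$. Taking the divergence of $|\nabla u|^{p-2}\nabla u=u^{p-1}|\nabla W|^{p-2}\nabla W$, we find
\begin{equation}\label{log}
\frac{-\Lp u(x)}{u(x)^{p-1}}=-\tr\big(A(\theta)D^2W(x)\big)-(p-1)|\theta|^p+|\theta|^{p-2}(x,\theta),
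\end{equation}
where $A(\theta)=|\theta|^{p-2}I+(p-2)|\theta|^{p-4}\,\theta\otimes\theta$. This matrix is positive definite, since $p>1$.

\subsection{Weak solutions}
A function $u\in W^{1,p}_{\rm loc}(\Omega)$ is a \emph{weak solution} of $-\Lp u=g$ in $\Omega$ if
\[
\int_\Omega|\nabla u|^{p-2}(\nabla u,\nabla\varphi)\,d\gamma=\int_\Omega g\varphi\,d\gamma\qquad\text{for all }\varphi\in C_0^\infty(\Omega).
\]
This is the divergence form equation $-\operatorname{div}(\rho|\nabla u|^{p-2}\nabla u)=\rho g$ with the smooth positive weight $\rho=e^{-|x|^2/2}$, to which the standard theory applies.

\begin{proposition}\label{reg}
Let $\Omega$ be a bounded domain.
\begin{enumerate}
\item[(i)] $\lam(\Omega)>0$, and $\Omega$ has a positive first eigenfunction. Every first eigenfunction is bounded and locally H\"older continuous in $\Omega$.
\item[(ii)] If $\Omega$ is Lipschitz, $g$ is bounded and $u\in W^{1,p}_0(\Omega)$ is a weak solution of $-\Lp u=g$, then $u$ is H\"older continuous on $\R^n$.
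\item[(iii)] If $g$ is locally H\"older continuous and $u$ is a bounded weak solution of $-\Lp u=g$ in $\Omega$, then $u\in C^1(\Omega)$. On the open set $\{\nabla u\ne0\}$, $u$ is of class $C^2$ and solves the equation pointwise.
\end{enumerate}
\end{proposition}

Existence in (i) follows from the direct method, and positivity from Harnack's inequality \cite[Theorem 1.1]{Tru}. For boundedness and H\"older continuity in (i) and (ii), see \cite[Chapter 4, Theorems 7.1 and 1.1]{LU}. In (iii), the gradient is locally H\"older continuous by \cite[Theorem 1]{Tol}. Where it does not vanish the equation is locally uniformly elliptic, so difference quotients give $u\in W^{2,2}_{\rm loc}$, and Schauder theory \cite[Theorem 9.19]{GT} gives $u\in C^2$.

For Theorem \ref{T2} we also need the simplicity of the first eigenvalue. We recall the proof of Belloni and Kawohl \cite{BK}.

\begin{lemma}\label{simple}
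Two positive first eigenfunctions $u,v$ of a bounded domain $\Omega$ are proportional.
\end{lemma}

\begin{proof}
Let $\phi=(u^p+v^p)^{1/p}\in W_0^{1,p}(\Omega)$. The vector $\nabla\ln\phi$ is the convex combination of $\nabla\ln u$ and $\nabla\ln v$ with weights $u^p/\phi^p$ and $v^p/\phi^p$. Hence $|\nabla\phi|^p\le|\nabla u|^p+|\nabla v|^p$, strictly wherever $\nabla\ln u\ne\nabla\ln v$. The right-hand side has integral $\lam(\Omega)\int_\Omega\phi^p\,d\gamma\le\int_\Omega|\nabla\phi|^p\,d\gamma$, so $\nabla\ln u=\nabla\ln v$ in $\Omega$.
\end{proof}

\section{A three-point maximum principle}\label{Se3}

\subsection{Minima over balls are not critical points}
We use Hopf's lemma in the following form.

\begin{lemma}\label{Hopf}
Let $B=B_\delta(y)$, and let $U\in C^1(\overline B)$ be a weak solution of $-\Lp U=g$ in $B$, with $g$ continuous and positive on $\overline B$. If $z$ is a minimum point of $U$ in $\overline B$, then
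\[
(\nabla U(z),z-y)<0 .
\]
\end{lemma}

\begin{proof}
Let $q=p/(p-1)$ and, for $\eta>0$,
\[
b(x)=U(z)+\frac{\eta}{q}\big(\delta^q-|x-y|^q\big).
\]
Then $|\nabla b|^{p-2}\nabla b=-\eta^{p-1}(x-y)$, so that $-\Lp b=\eta^{p-1}\big(n-(x,x-y)\big)\le g$ in $B$ if $\eta$ is small. Since $b\le U$ on $\partial B$, we may test both equations with $(b-U)^+$, which gives
\[
\int_{\{b>U\}}\big(|\nabla b|^{p-2}\nabla b-|\nabla U|^{p-2}\nabla U,\ \nabla b-\nabla U\big)\,d\gamma\le0 .
\]
The integrand is positive where $\nabla b\ne\nabla U$, so $b\le U$ in $\overline B$. As $b>U(z)$ in $B$, the point $z$ lies on $\partial B$, and $b(z)=U(z)$. Therefore
$(\nabla U(z),z-y)\le(\nabla b(z),z-y)=-\eta\delta^q$.
\end{proof}

\subsection{The maximum principle}
Fix $t\in(0,1)$. For $i=0,1$, let $u_i$ be a positive first eigenfunction of a bounded Lipschitz domain $D_i$. Set
\[
\Lambda=(1-t)\lam(D_0)+t\lam(D_1)
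\]
and, for $y\in\R^n$,
\begin{equation}\label{v}
v(y)=\max\big\{u_0(x_0)^{1-t}u_1(x_1)^t\colon\ (1-t)x_0+tx_1=y\big\}.
\end{equation}
The function $v$ is positive in $(1-t)D_0+tD_1$ and zero elsewhere. It is H\"older continuous on $\R^n$: indeed, it is the supremum over $h\in\R^n$ of the functions $y\mapsto u_0(y-th)^{1-t}u_1(y+(1-t)h)^t$, which satisfy a common H\"older condition by Proposition \ref{reg}(ii).

\begin{proposition}\label{key}
Let $U$ be a positive bounded weak solution of $-\Lp U=g$ in a bounded domain $D$, with $g$ positive and locally H\"older continuous, and let $\delta>0$. Suppose that $(\bar y,\bar z)$ maximizes $v(y)/U(z)$ among all $(y,z)\in\R^n\times D$ with $|z-y|\le\delta$, and that $\overline{B_\delta(\bar y)}\subset D$ and $v(\bar y)>0$. Then
\[
g(\bar z)\le\Lambda\,U(\bar z)^{p-1}.
\]
\end{proposition}

\begin{proof}
Let $W=\ln U$, $W_i=\ln u_i$ and $\theta=\nabla W(\bar z)$. Keeping $y=\bar y$ fixed, we see that $\bar z$ minimizes $U$ in $\overline{B_\delta(\bar y)}$. By Lemma \ref{Hopf},
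\begin{equation}\label{sign}
(\theta,\bar z-\bar y)<0,\qquad\text{and in particular }\theta\ne0 .
\end{equation}

Let $x_0,x_1$ realize the maximum \eqref{v} for $\bar y$. Since $v(\bar y)>0$, we have $x_i\in D_i$. Translating $\bar y$ and $\bar z$ by the same small vector $(1-t)h_0+th_1$ preserves the constraint, so the function
\[
\Phi(h_0,h_1)=(1-t)W_0(x_0+h_0)+tW_1(x_1+h_1)-W\big(\bar z+(1-t)h_0+th_1\big)
\]
has a local maximum at $(0,0)$. Its gradient vanishes there, which means that
\[
\nabla W_0(x_0)=\nabla W_1(x_1)=\theta\neq0 .
\]
By Proposition \ref{reg}(iii), the functions $W_0$, $W_1$, $W$ are therefore $C^2$ near $x_0$, $x_1$, $\bar z$ respectively. The second derivative test for $h\mapsto\Phi(h,h)$ yields
\[
H:=(1-t)D^2W_0(x_0)+tD^2W_1(x_1)-D^2W(\bar z)\le0 .
\]
Now write \eqref{log} for $U$ at $\bar z$, and subtract $1-t$ times \eqref{log} for $u_0$ at $x_0$ and $t$ times \eqref{log} for $u_1$ at $x_1$. The vector $\theta$ is the same in the three identities, and $(1-t)x_0+tx_1=\bar y$. Hence, by \eqref{sign},
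\[
\frac{g(\bar z)}{U(\bar z)^{p-1}}-\Lambda=\tr\big(A(\theta)H\big)+|\theta|^{p-2}(\bar z-\bar y,\theta)\le0 .\qedhere
\]
\end{proof}

\section{Proofs of the main theorems}\label{Se4}

\subsection{The Brunn-Minkowski inequality}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
We may assume $t\in(0,1)$. Take bounded Lipschitz domains $D_i$ with $\overline{D_i}\subset\Omega_i$, and define $v$ by \eqref{v}. Its support $K=(1-t)\overline{D_0}+t\overline{D_1}$ is a compact connected subset of the open set $\Omega_t$. Thus, for small $\delta>0$, the bounded domain $D=K+B_{2\delta}(0)$ is contained in $\Omega_t$. Let $U$ be a positive first eigenfunction of $D$.

The quotient $v(y)/U(z)$ vanishes for $y\notin K$, and it attains a positive maximum on the compact set $\{(y,z)\colon y\in K,\ |z-y|\le\delta\}$. Proposition \ref{key}, with $g=\lam(D)U^{p-1}$, gives
\[
\lam(\Omega_t)\le\lam(D)\le(1-t)\lam(D_0)+t\lam(D_1).
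\]

It remains to note that the infimum of $\lam(D_i)$ over all admissible $D_i$ is $\lam(\Omega_i)$. Indeed, a nonzero $\varphi\in C_0^\infty(\Omega_i)$ is supported in a smooth bounded open set with closure in $\Omega_i$. Its restriction to one of the finitely many components of this set has Rayleigh quotient no larger than that of $\varphi$.
\end{proof}

\subsection{Log-concavity of the first eigenfunction}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
Write $\lambda=\lam(\Omega)$ and fix $t\in(0,1)$. A bounded convex domain is Lipschitz, so we may define $v$ by \eqref{v} with $D_0=D_1=\Omega$ and $u_0=u_1=u$. Then $\Lambda=\lambda$, $\max v=\max u$, and $\{v>0\}=\Omega$ by convexity. We have to prove that $v=u$.

Let $U\in W^{1,p}_0(\Omega)$ minimize $\int_\Omega\big(\frac1p|\nabla U|^p-\lambda v^{p-1}U\big)\,d\gamma$, so that
\begin{equation}\label{aux}
-\Lp U=\lambda v^{p-1}\quad\text{in }\Omega .
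\end{equation}
Testing with $\min\{U,0\}$ shows that $U\ge0$, and $U$ is continuous on $\R^n$ by Proposition \ref{reg}(ii).

We claim that $v\le U$. Fix $\varepsilon>0$ and let $M=\max\,v/(U+\varepsilon)>0$. Given $\delta>0$, let $(\bar y,\bar z)$ maximize $v(y)/(U(z)+\varepsilon)$ under the constraint $|z-y|\le\delta$. The maximum is at least $M$, so $\bar y$ lies in $\{v\ge M\varepsilon\}$, a compact subset of $\Omega$ independent of $\delta$. Hence $\overline{B_\delta(\bar y)}\subset\Omega$ for small $\delta$. Since $U+\varepsilon$ also solves \eqref{aux}, Proposition \ref{key} gives $v(\bar z)\le U(\bar z)+\varepsilon$. If $\omega$ is the modulus of continuity of $v$, it follows that
\[
M\le\frac{v(\bar y)}{U(\bar z)+\varepsilon}\le\frac{v(\bar z)+\omega(\delta)}{U(\bar z)+\varepsilon}\le1+\frac{\omega(\delta)}{\varepsilon}.
\]
Letting $\delta\to0$ we get $v\le U+\varepsilon$, and the claim follows because $\varepsilon$ is arbitrary.

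Now test \eqref{aux} with $U$. By the definition of $\lambda$ and the claim,
\[
\lambda\int_\Omega U^p\,d\gamma\le\int_\Omega|\nabla U|^p\,d\gamma=\lambda\int_\Omega v^{p-1}U\,d\gamma\le\lambda\int_\Omega U^p\,d\gamma .
\]
Equality holds throughout, so $v=U$ and this function is a positive first eigenfunction. By Lemma \ref{simple}, $v$ is a multiple of $u$. The two functions have the same maximum, so $v=u$. In view of \eqref{v},
\[
u\big((1-t)x_0+tx_1\big)\ge u(x_0)^{1-t}u(x_1)^t\qquad\text{for all }x_0,x_1\in\Omega.\qedhere
\]
\end{proof}

\end{document}
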